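\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\tA}{\mathsf{A}}
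\newcommand{\tC}{\mathsf{C}}
\newcommand{\wt}{\widetilde}
\newcommand{\ttau}{{\widetilde\tau}}
\newcommand{\tlambda}{{\widetilde\lambda}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tp}{\operatorname{top}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Gr}{\operatorname{Gr}}

\title[Degenerate Schubert varieties]{Which degenerate Schubert varieties are Schubert varieties?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every permutation $\tau$ and every dominant weight $\lambda$ of $\mathfrak{sl}_{n+1}$, we decide whether the PBW degenerate Schubert variety $X^a_\tau(\lambda)$ is isomorphic to a Schubert variety. For regular $\lambda$ this happens precisely when $\tau$ avoids the patterns $2431$, $4213$ and $4231$. In that case the degenerate Demazure module is a Demazure module for $\mathfrak{sl}_{2n}$. Otherwise not even the normalisation of $X^a_\tau(\lambda)$ is a Schubert variety, for any Kac--Moody group. This extends the theorem of Chiriv\`\i, Fang and Fourier on rectangular elements to its exact range. We prove a symplectic analogue, and show that degenerate complete flag varieties are Schubert varieties only in types $\tA$ and $\tC$.
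\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
The PBW filtration turns a cyclic module over a Lie algebra into a cyclic module over a polynomial ring. Applying it to simple modules, Feigin \cite{Fei1} obtained the degenerate flag varieties. Cerulli Irelli and Lanini \cite{CL} discovered that in types $\tA$ and $\tC$ these are Schubert varieties for a group of larger rank. With Littelmann \cite{CLL}, they showed that the degenerate modules are Demazure modules. Partial degenerations of flag varieties have since been treated in the same spirit \cite{CFFFR,EFFS}.

Applied to the Demazure module attached to a Weyl group element $\tau$ and a dominant weight $\lambda$, the construction gives a module $V^{-,a}_\tau(\lambda)$ and a variety $X^a_\tau(\lambda)$. Fourier \cite{Fou} found monomial bases of these modules for the \emph{triangular} permutations, which avoid $2413$ and $4231$; see \cite{BFK} for the symplectic case. Chiriv\`\i, Fang and Fourier \cite{CFF} proved that they are Demazure modules and Schubert varieties for $\SL_{2n}$ when $\tau\in\fS_{n+1}$ is \emph{rectangular}, that is, when it avoids $2413$, $2431$, $4213$ and $4231$. They asked which triangular elements give Schubert varieties, and they expected a symplectic version. For arbitrary $\tau$ the objects are less well behaved. Makhlin \cite{Mak} showed that $V^{-,a}_\tau(\lambda)$ need not embed into the degenerate simple module, and that $X^a_\tau(\lambda)$ need not be determined by $\tau$ and the stabiliser of $\lambda$.

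To our knowledge, the theorem of \cite{CFF} has remained the most general one of its kind for Schubert varieties, and no converse was known.

\subsection{Main result}
Write $\lambda=(\lambda_1\ge\dots\ge\lambda_{n+1})$. We call $\tau$ \emph{$\lambda$-skew} if there are no positions $i_1<i_2<i_3<i_4$ at which $\tau$ has
\begin{itemize}
\item the pattern $4213$ or $4231$, with $\lambda_{i_1}>\lambda_{i_2}>\lambda_{i_3}$, or
\item the pattern $2431$ or $4231$, with $\lambda_{i_2}>\lambda_{i_3}>\lambda_{i_4}$.
\end{itemize}

\begin{thm}
Let $\tau\in\fS_{n+1}$ and let $\lambda$ be a dominant integral weight for $\mathfrak{sl}_{n+1}$.
\begin{enumerate}
\item If $\tau$ is $\lambda$-skew, then $V^{-,a}_\tau(\lambda)$ is isomorphic to a Demazure module for $\mathfrak{sl}_{2n}$, and $X^a_\tau(\lambda)$ is isomorphic to the corresponding Schubert variety.
\item If $\tau$ is not $\lambda$-skew, then neither $X^a_\tau(\lambda)$ nor its normalisation is isomorphic to a Schubert variety in a partial flag variety of any Kac--Moody group.
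\end{enumerate}
\end{thm}

Thus the pattern $2413$ can be dropped from the hypothesis of \cite{CFF}, and none of the other three can. Among triangular elements, the rectangular ones are exactly those giving Schubert varieties for all $\lambda$.

For $\Sp_{2n}$, part (1) holds for all weights and part (2) holds whenever $\lambda_n>0$ (Theorem \ref{thm:C}). The latter hypothesis cannot be removed (Example \ref{ex:scroll}), and we do not have a classification for $\lambda_n=0$. In the other types we treat the longest element and regular weights, where the answer is always negative (Theorem \ref{thm:other}).

\subsection{Outline of proof}
For (1), we split each index that occurs on both sides of an inversion into two indices. This is the idea underlying \cite{CL,CLL,CFF}, and skewness is the condition that makes the result an inversion set again. The Cartan component map, studied in \cite{Mak}, then gives a surjection from $V^{-,a}_\tau(\lambda)$ onto a Demazure module. The comparison of dimensions in \cite{CFF} uses the bases of \cite{Fou}, which require triangularity. We compute a flat limit instead, inside the family of linear degenerations of \cite{Fei2,CFFFR}. The limits of the untwisted Schubert varieties, which behave differently, are studied in \cite{BL}.

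For (2), we use only that a unipotent group acts on a Schubert variety with finitely many orbits. This property passes to fixed loci of tori, a way of detecting patterns that goes back to Billey and Braden \cite{BiBr}. It forces certain row operations to be automorphisms of $X^a_\tau(\lambda)$. In the presence of a forbidden pattern, such an operation would change the degree of a curve. No explicit description of $V^{-,a}_\tau(\lambda)$ is needed.

\subsection{Organisation of paper}
Section \ref{sec:statement} contains the precise statements, and Section \ref{sec:skew} the combinatorics. The two halves of the main theorem are proved in Sections \ref{sec:iso} and \ref{sec:converse}. Sections \ref{sec:C} and \ref{sec:other} deal with the other types, and Section \ref{sec:cons} collects consequences and examples.

\section{Statement of main result}\label{sec:statement}

\subsection{Notations in Lie theory}
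We work over $\C$. Let $G$ be a simple, simply connected group with Lie algebra $\g$, maximal torus $T$, positive roots $\Phi^+$ and Weyl group $W$. For $\alpha\in\Phi^+$, let $e_\alpha$ and $f_\alpha$ be root vectors of weights $\alpha$ and $-\alpha$. For a dominant weight $\lambda=\sum m_k\varpi_k$, let $V(\lambda)$ be the simple module, $v_\lambda$ a highest weight vector, and $W_\lambda$ the stabiliser of $\lambda$.

For $\tau\in W$ put $N(\tau)=\Phi^+\cap\tau^{-1}(-\Phi^+)$, and let $\n^-_\tau$ be spanned by the $f_\alpha$ with $\alpha\in N(\tau)$. Then
\[
V^-_\tau(\lambda)=U(\n^-_\tau)v_\lambda,\qquad X^-_\tau(\lambda)=\overline{\exp(\n^-_\tau)[v_\lambda]}\subseteq\PP(V(\lambda))
\]
are the translates by $\tau^{-1}$ of the Demazure module and the Schubert variety of $\tau$.

For $G=\SL_{n+1}$ or $G=\Sp_{2n}$, the natural module is $\C^p$ with $p=n+1$ or $p=2n$. It has a basis $e_1,\dots,e_p$ of weights $\epsilon_1,\dots,\epsilon_p$. We put $E_k=\langle e_1,\dots,e_k\rangle$ and $e_{[k]}=e_1\wedge\dots\wedge e_k$. We view $\tau$ as an element of $\fS_p$ and $\lambda$ as a sequence $\lambda_1\ge\dots\ge\lambda_p$. In the symplectic case we write $\bar i=p+1-i$, and the form $\omega$ pairs $e_i$ with $e_{\bar i}$. Then $\tau(\bar i)=\overline{\tau(i)}$, $\epsilon_{\bar i}=-\epsilon_i$, $\lambda_{\bar i}=-\lambda_i$ and $m_n=\lambda_n$. The definition of $\lambda$-skew elements thus makes sense for both groups.

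We use three standard facts about Schubert varieties.
\begin{itemize}
\item[(S1)] We have $H^0(X^-_\tau(\lambda),\mathcal O(1))=V^-_\tau(\lambda)^*$, and the higher cohomology vanishes \cite[Chapter 3]{BK}.
\item[(S2)] A Schubert variety in $G/P$ is the scheme-theoretic intersection of the preimages of its images in the varieties $G/Q$, for $Q\supseteq P$ maximal parabolic. On the level of sets this is Deodhar's criterion \cite[Theorem 2.6.1]{BB}, and intersections of Schubert varieties are reduced \cite{Ram,BK}.
\item[(S3)] A symplectic Schubert variety is the scheme-theoretic intersection of the symplectic flag variety with the $\SL_{2n}$-Schubert variety of the same permutation. This is \cite[Proposition 6.1.1.2]{LR} for complete flags. The case of partial flags follows by pulling back along the smooth projection.
\end{itemize}

\subsection{PBW degeneration of Demazure modules}
Filter $V^-_\tau(\lambda)$ by the subspaces $U(\n^-_\tau)_{\le d}\,v_\lambda$, spanned by products of at most $d$ elements of $\n_\tau^-$ applied to $v_\lambda$. Let $\fa$ denote $\n^-_\tau$ with the zero bracket. The associated graded space $V^{-,a}_\tau(\lambda)$ is a cyclic $S(\fa)$-module, generated by the class $v^a$ of $v_\lambda$. The \emph{degenerate Schubert variety} is
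\[
X^a_\tau(\lambda)=\overline{\{[\exp(\xi)v^a]\mid\xi\in\fa\}}\subseteq\PP(V^{-,a}_\tau(\lambda)).
\]
For the longest element $w_0$ we get the degenerate module $V^a(\lambda)$ and the degenerate flag variety $\mathcal F^a(\lambda)$.

Write $\tau=\tau'u$ with $u\in W_\lambda$ and $\tau'$ minimal in $\tau W_\lambda$. Then $\n^-_\tau=u^{-1}(\n^-_{\tau'})\oplus\n^-_u$ and $\n^-_uv_\lambda=0$. By the PBW theorem, $u$ identifies the filtered modules of $\tau$ and $\tau'$, and $\n_u^-$ acts by zero on the graded module. Skewness also depends only on $\tau W_\lambda$, by \eqref{eq:violation} below. \emph{From now on we assume that $\tau$ is minimal in $\tau W_\lambda$.}

\subsection{Statement of the main result}
A tilde marks the objects attached to the group of larger rank.

\begin{definition}
A projective variety has \emph{property} (U) if some unipotent algebraic group acts on its normalisation with finitely many orbits.
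\end{definition}

\begin{theorem}\label{thm:A}
For $G=\SL_{n+1}$ the following are equivalent.
\begin{enumerate}
\item The element $\tau$ is $\lambda$-skew.
\item There are a Weyl group element $\ttau$ and a dominant weight $\tlambda$ for $\SL_{2n}$, and an isomorphism of Lie algebras $\fa\simeq\wt\n^-_\ttau$, such that $V^{-,a}_\tau(\lambda)\simeq V^-_\ttau(\tlambda)$ as cyclic modules.
\item The variety $X^a_\tau(\lambda)$ is isomorphic to a Schubert variety for $\SL_{2n}$.
\item The normalisation of $X^a_\tau(\lambda)$ is isomorphic to a Schubert variety in a partial flag variety of a Kac--Moody group.
\item The variety $X^a_\tau(\lambda)$ has property {\rm(U)}.
\end{enumerate}
\end{theorem}

The implications (2)$\Rightarrow$(3)$\Rightarrow$(4) are clear, and the resulting isomorphism of varieties is $\exp(\fa)$-equivariant. The implication (4)$\Rightarrow$(5) holds because the cells of a Schubert variety are the orbits of a finite-dimensional unipotent group \cite[Chapter 7]{Kum}. It remains to prove (1)$\Rightarrow$(2) and (5)$\Rightarrow$(1).

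\begin{theorem}\label{thm:C}
Let $G=\Sp_{2n}$. Then {\rm(1)} implies {\rm(2)--(5)}, with $\Sp_{4n-2}$ in place of $\SL_{2n}$. If $\lambda_n>0$, the five conditions are equivalent.
\end{theorem}

\begin{theorem}\label{thm:other}
Let $G$ be simple and $\lambda$ regular. If $G$ is not of type $\tA$ or $\tC$, then $\mathcal F^a(\lambda)$ does not have property {\rm(U)}. In particular it is not a Schubert variety for any Kac--Moody group.
\end{theorem}

\section{Skew elements}\label{sec:skew}

In this section $\tau\in\fS_p$. We identify $N(\tau)$ with the set of pairs $(i,j)$ such that $i<j$ and $\tau(i)>\tau(j)$. The root vector $f_{ij}$ maps $e_i$ to $e_j$. By minimality of $\tau$, every such pair has $\lambda_i>\lambda_j$. Define the sets of \emph{rows} and \emph{columns}
\[
R=\{i\mid (i,j)\in N(\tau)\text{ for some }j\},\qquad C=\{j\mid (i,j)\in N(\tau)\text{ for some }i\}.
\]

\begin{lemma}\label{lem:skew}
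The element $\tau$ is $\lambda$-skew if and only if, whenever $(i,j)\in N(\tau)$ and $\lambda_i>\lambda_k>\lambda_j$, we have
\[
{\rm(R)}\ \ k\in R\Rightarrow(k,j)\in N(\tau),\qquad{\rm(C)}\ \ k\in C\Rightarrow(i,k)\in N(\tau).
\]
\end{lemma}

\begin{proof}
Condition (R) fails exactly when there are indices with
\begin{equation}\label{eq:violation}
\lambda_i>\lambda_k>\max(\lambda_j,\lambda_l),\qquad\tau(i)>\tau(j)>\tau(k)>\tau(l).
\end{equation}
Here $(k,l)$ is an inversion showing that $k\in R$. This is the first forbidden configuration in the definition: the pattern is $4231$ if $j<l$, and $4213$ if $l<j$. The diagram automorphism reverses both positions and values. It exchanges (R) with (C), and the first configuration with the second.
\end{proof}

Let $\Omega$ consist of letters $r_i$ for $i\in R$ and $c_j$ for $j\in C$. Put $\tlambda(r_i)=\lambda_i$ and $\tlambda(c_j)=\lambda_j$. Order $\Omega$ by decreasing $\tlambda$. Among letters with the same value, the $c$'s come before the $r$'s, and letters of the same kind are ordered by their indices. Then $\tlambda$ is a dominant weight for $\SL(\C^\Omega)$.

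\begin{proposition}\label{prop:split}
If $\tau$ is $\lambda$-skew, there is a permutation $\ttau$ of $\Omega$ with
\[
N(\ttau)=\{(r_i,c_j)\mid(i,j)\in N(\tau)\}.
\]
\end{proposition}

\begin{proof}
A set of increasing pairs is an inversion set if and only if both it and its complement are transitive. Our pairs are increasing, and no two of them can be composed. So it suffices to show that if $(i,j)\in N(\tau)$ and $r_i<z<c_j$, then $(r_i,z)$ or $(z,c_j)$ belongs to the set.

Let $z=r_k$. Then $i<k$ and $\lambda_k>\lambda_j$. If $\lambda_k=\lambda_i$, minimality gives $\tau(k)>\tau(i)>\tau(j)$, so $(k,j)\in N(\tau)$. If $\lambda_k<\lambda_i$, the same follows from (R). For $z=c_k$ we get $(i,k)\in N(\tau)$ in the same way, using (C).
\end{proof}

As $p\notin R$ and $1\notin C$, we have $|\Omega|\le2p-2$. A Demazure module for a Levi factor is also one for the whole group, so it is enough to work with $\C^\Omega$. We assume $\tau\neq\mathrm{id}$, the other case being trivial.

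\section{From $\SL_{n+1}$ to $\SL_{2n}$}\label{sec:iso}

\subsection{The Cartan component}\label{subsec:cartan}
Suppose that $V(\lambda)$ lies in a module $M$ with an increasing filtration, starting in degree $0$, such that $v_\lambda\in M_{\le0}$ and $\n^-M_{\le d}\subseteq M_{\le d+1}$. The inclusion then induces a graded map of $S(\fa)$-modules $V^{-,a}_\tau(\lambda)\to\operatorname{gr}M$.

For $G=\SL_{n+1}$ or $\Sp_{2n}$, take $M=\bigotimes_{k=1}^n(\Lambda^k\C^p)^{\otimes m_k}$, where $\Lambda^k\C^p$ is filtered by the number of factors $e_j$ with $j>k$. For $\xi\in\fa$, let $\xi^{(k)}$ be the block of $\xi$ that maps $E_k$ to $\langle e_j\mid j>k\rangle$. It is through this block that $\xi$ acts on $\operatorname{gr}\Lambda^k\C^p$. We get a map $\pi:V^{-,a}_\tau(\lambda)\to\operatorname{gr}M$ with
\begin{equation}\label{eq:pi}
\pi(\exp(\xi)v^a)=\bigotimes_{k=1}^n\bigl(\exp(\xi^{(k)})e_{[k]}\bigr)^{\otimes m_k}.
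\end{equation}

For the rest of this section, $G=\SL_p$ and $\tau$ is $\lambda$-skew. Put $K=\{k\mid\lambda_k>\lambda_{k+1}\}$. For $k\in K$, the letters with index at most $k$ form an initial segment of $\Omega$. Let $\tilde k$ be its size and $\wt E_k$ its span. Then $\tlambda=\sum_{k\in K}m_k\wt\varpi_{\tilde k}$, where $\wt\varpi_0=\wt\varpi_{|\Omega|}=0$. For $\xi=\sum\xi_{ij}f_{ij}\in\fa$, define $\wt\xi\in\operatorname{End}(\C^\Omega)$ by $\wt\xi r_i=\sum_j\xi_{ij}c_j$ and $\wt\xi c_j=0$. By Proposition \ref{prop:split}, $\xi\mapsto\wt\xi$ is an isomorphism of Lie algebras $\fa\simeq\wt\n^-_\ttau$.

\begin{lemma}\label{lem:cartan}
The image of $\pi$ is isomorphic to $V^-_\ttau(\tlambda)$ as a cyclic $S(\fa)$-module.
\end{lemma}

\begin{proof}
The space $\exp(\wt\xi)\wt E_k$ is spanned by the $c_j$ with $j\le k$ and the vectors $r_i+\sum_{j>k}\xi_{ij}c_j$ with $i\le k$. Up to sign, its non-zero Pl\"ucker coordinates are the non-zero minors of $\xi^{(k)}$, including the empty minor $1$. The same is true for $\exp(\xi^{(k)})e_{[k]}$. So the coordinates of \eqref{eq:pi} and those of $\exp(\wt\xi)v_\tlambda$ span the same space of polynomials on $\fa$. In both modules, the annihilator of the generator is the orthogonal of this space in $S(\fa)$.
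\end{proof}

\subsection{Dimension estimation}

\begin{proposition}\label{prop:flat}
There is a flat degeneration of the polarised variety $X^-_\tau(\lambda)$ to $X^-_\ttau(\tlambda)$. In particular $\dim V^-_\tau(\lambda)=\dim V^-_\ttau(\tlambda)$.
\end{proposition}

\begin{proof}
View $X=X^-_\tau(\lambda)$ inside $\prod_{k\in K}\Gr(k,p)$, where $\mathcal O(1)$ is the restriction of $\bigotimes\mathcal O_k(m_k)$. Let $\rho_k(t)$ act by $1$ on $E_k$ and by $t^{-1}$ on the $e_j$ with $j>k$. Let
\[
\cX\subseteq\mathbb A^1\times\prod_{k\in K}\Gr(k,p)
\]
be the closure of the set of points $(t,(\rho_k(t)V_k)_k)$ with $t\ne0$ and $(V_k)_k\in X$. It is an integral scheme dominating $\mathbb A^1$, hence flat over it, and its fibre over $1$ is $X$. We determine the scheme-theoretic fibre $\cX_0$ over $0$.

\emph{Lower bound.} Put $\Gamma_k(\xi)=\exp(\xi^{(k)})E_k$, the graph of $\xi^{(k)}$. As $t\to0$, the matrix $t\rho_k(t)\xi\rho_k(t)^{-1}$ tends to $\xi^{(k)}$, so $\rho_k(t)\exp(t\xi)E_k$ tends to $\Gamma_k(\xi)$. Therefore
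\begin{equation}\label{eq:lower}
(\Gamma_k(\xi))_k\in\cX_0\qquad\text{for all }\xi\in\fa.
\end{equation}

\emph{Upper bound.} Let $Y_k$ be the image of $X$ in $\Gr(k,p)$; it is $T$-stable. The group $\exp(\n^-_\tau)$ is the product of its intersections with the unipotent radical $\{\exp(\xi^{(k)})\mid\xi\in\n^-\}$ and with the block diagonal subgroup. So $Y_k$ is the closure of the set of all $\Gamma_k(\xi)$, $\xi\in\fa$.

For $k<l$, the matrix $\rho_l(t)\rho_k(t)^{-1}$ multiplies $e_{k+1},\dots,e_l$ by $t$ and fixes the other basis vectors. Let $\pr_{kl}$ be its value at $t=0$. The closed conditions $W_k\in Y_k$ and $\rho_l(t)\rho_k(t)^{-1}W_k\subseteq W_l$ hold on a dense subset of the reduced scheme $\cX$, hence on $\cX$. Thus $\cX_0$ is a closed subscheme of the scheme
\[
Z=\Bigl\{(W_k)_k\in\prod_{k\in K}Y_k\ \Big|\ \pr_{kl}W_k\subseteq W_l\text{ for }k<l\Bigr\}.
\]

\emph{Identification of $Z$.} Put
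\[
A_k=\langle e_i\mid i\le k,\ i\notin R\rangle,\qquad H_k=\langle e_i\mid i\le k,\ i\in R\rangle\oplus\langle e_j\mid j>k,\ j\in C\rangle.
\]
The variety $Y_k$ lies in the smaller Grassmannian of the spaces $W_k=A_k\oplus W'_k$ with $W'_k\subseteq H_k$. Embed $H_k$ in $\C^\Omega$ by $e_i\mapsto r_i$ for $i\le k$ and $e_j\mapsto c_j$ for $j>k$, and set
\[
\wt W_k=\langle c_j\mid j\le k\rangle\oplus W'_k .
\]
The map $W_k\mapsto\wt W_k$ is a closed embedding which preserves the Pl\"ucker bundle and sends $\Gamma_k(\xi)$ to $\exp(\wt\xi)\wt E_k$. So it identifies $Y_k$ with the image $\wt Y_k$ of $\wt X=X^-_\ttau(\tlambda)$ in $\Gr(\tilde k,\C^\Omega)$.

For $k<l$ we have $\pr_{kl}A_k\subseteq A_l$ and $\pr_{kl}H_k\subseteq H_l$. For points with values in any scheme, both conditions $\pr_{kl}W_k\subseteq W_l$ and $\wt W_k\subseteq\wt W_l$ are equivalent to $\pr_{kl}W'_k\subseteq W'_l$. Hence $Z$ is the scheme of flags $(\wt W_k)_k$ in $\C^\Omega$ with $\wt W_k\in\wt Y_k$ for all $k$. By (S2) this scheme is $\wt X$.

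In particular $Z$ is reduced, and the points \eqref{eq:lower} are dense in it. So $\cX_0=Z\simeq\wt X$. The Euler characteristic of $\bigotimes\mathcal O_k(m_k)$ is constant in the family, and (S1) gives the equality of dimensions.
\end{proof}

\subsection{Proof of (1)$\Rightarrow$(2) in Theorem \ref{thm:A}}
By Lemma \ref{lem:cartan}, $V^{-,a}_\tau(\lambda)$ surjects onto $V^-_\ttau(\tlambda)$. By Proposition \ref{prop:flat}, the two modules have the same dimension. \qed

\section{Proof of the converse}\label{sec:converse}

\subsection{Degrees of lines}
Let $G$ be arbitrary and $X=X^a_\tau(\lambda)$. The degree one component of $\exp(\xi)v^a$ is $\xi v^a$, and $\xi\mapsto\xi v^a$ is injective since $\tau$ is minimal. Hence $\xi\mapsto[\exp(\xi)v^a]$ identifies $\fa$ with an open subset of $X$. The torus $T\times\C^*$ acts on $X$, the second factor through the grading. On $\fa$ this factor acts by scalars. For $0\ne\xi\in\fa$ put
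\[
\deg\xi=\max\{d\mid\xi^dv^a\ne0\},\qquad\tp(\xi)=[\xi^{\deg\xi}v^a]\in X.
\]
Thus $\deg\xi$ is the degree of the closure of the line $\C\xi$ in $X$, and $\tp(\xi)=\lim_{t\to\infty}t\xi$. The sets $\{\deg\le d\}$ are closed in $\PP(\fa)$.

\begin{lemma}\label{lem:deg}
Let $G=\SL_{n+1}$ or $\Sp_{2n}$, and put $\delta(\xi)=\sum_{k=1}^nm_k\rk\xi^{(k)}$. Then $\deg\xi\ge\delta(\xi)$. If $\xi^2=0$ on $\C^p$, then $\deg\xi=\delta(\xi)$, and $\tp(\xi)$ determines the kernel and the image of $\xi^{(k)}$ whenever $m_k>0$.
\end{lemma}

\begin{proof}
The polynomial $\exp(t\xi^{(k)})e_{[k]}$ has degree $\rk\xi^{(k)}$ in $t$. Its leading coefficient is the Pl\"ucker vector of $\ker\xi^{(k)}\oplus\operatorname{im}\xi^{(k)}$, the kernel being taken in $E_k$. So \eqref{eq:pi} gives $\deg\xi\ge\delta(\xi)$, and it gives the last claim once equality holds.

Let $\xi^2=0$. Then $\ker\xi^{(k)}=E_k\cap\xi^{-1}E_k$ is $\xi$-stable, so $\exp(t\xi)$ fixes its top exterior power. Hence $\exp(t\xi)e_{[k]}$ has degree at most $\rk\xi^{(k)}$, and $\xi^{\delta(\xi)+1}v_\lambda=0$.
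\end{proof}

In particular $\deg f_\alpha=\langle\lambda,\alpha^\vee\rangle$ for these two groups.

\subsection{Consequences of property (U)}
Let $X'$ be the normalisation of $X$. It contains $\fa$ as an open subset.

\begin{proposition}\label{prop:U}
Suppose that $X$ has property {\rm(U)}. Then there is a unipotent group $\cU\subseteq\operatorname{Aut}(X')$, normalised by $T\times\C^*$, with the following properties.
\begin{enumerate}
\item[(a)] The open set $\fa$ is a $\cU$-orbit.
\item[(b)] For each subtorus $S\subseteq T\times\C^*$, the centraliser $\cU^S$ has finitely many orbits on the fixed locus $(X')^S$.
\item[(c)] Let $S=S_0\times\C^*$ with $S_0\subseteq T$, and let $\fc$ be an $S_0$-weight space of $\fa$. Then $\cU^S$ acts linearly on $\fa$ and preserves $\deg$ and $\fc$. There are finitely many $\xi_i\in\fc\setminus0$ such that
\[
\tp(\fc\setminus0)=\bigcup_i\tp(\cU^S\xi_i).
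\]
\end{enumerate}
\end{proposition}

\begin{proof}
The class group of $X'$ is generated by the divisors outside $\fa$, so $\operatorname{Pic}X'$ is countable. Hence $\operatorname{Aut}^0(X')$ fixes the class of every line bundle, and is a linear algebraic group. Choose a Borel subgroup containing the image of $\exp(\fa)\rtimes(T\times\C^*)$, and let $\cU$ be its unipotent radical. Every unipotent subgroup is conjugate to a subgroup of $\cU$, so $\cU$ has finitely many orbits.

(a) The $\cU$-orbit containing $\fa$ is affine. Orbits of a unipotent group on an affine variety are closed. So the dense $\exp(\fa)$-orbit $\fa$ is the whole $\cU$-orbit.

(b) The connected group $S$ permutes the finitely many $\cU$-orbits, so it preserves each orbit $O$. For $x\in O^S$, the map $\operatorname{Lie}\cU\to T_xO$ is surjective and $S$-equivariant. Hence $\operatorname{Lie}\cU^S$ surjects onto $(T_xO)^S=T_x(O^S)$. The $\cU^S$-orbits in $O^S$ are therefore open, and finite in number.

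(c) An automorphism of $\fa$ commuting with the scalars is linear. If it commutes with $S_0$, it preserves $\fc$. The group $\cU$ preserves the degrees of curves, so $\cU^S$ preserves $\deg$. The map $\xi\mapsto\lim_{t\to\infty}t\xi\in X'$ lifts $\tp$ and is $\cU^S$-equivariant. It sends $\fc\setminus0$ into $(X')^S$, because $S$ acts on $\fc$ by scalars. Now apply (b).
\end{proof}

\begin{corollary}\label{cor:D}
Suppose that $X$ has property {\rm(U)}. Let $\alpha\ne\beta$ be in $N(\tau)$, and let $\fc$ be spanned by the $f_\gamma$ with $\gamma\in N(\tau)$ on the affine line through $\alpha$ and $\beta$. Assume that $\tp$ takes infinitely many values on $\fc\setminus0$. Then there is a nilpotent $D\in\operatorname{End}(\fa)$, homogeneous of $T$-weight a non-zero multiple of $\alpha-\beta$, such that $D|_\fc\ne0$ and all $\exp(sD)$ preserve $\deg$.

If moreover $\fc=\langle f_\alpha,f_\beta\rangle$ and $\deg f_\alpha>\deg f_\beta$, we may take $Df_\alpha=f_\beta$. Then $Df_\gamma=0$ whenever $\gamma-\alpha+\beta\notin N(\tau)$.
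\end{corollary}

\begin{proof}
Apply Proposition \ref{prop:U}(c) to the identity component $S_0$ of $\ker(\alpha-\beta)$. The group $\cU^S$ must act non-trivially on $\fc$, so some $T$-weight vector $D\in\operatorname{Lie}\cU^S$ is non-zero on $\fc$. Its weight is a multiple of $\alpha-\beta$. It is not zero, since $D$ would then be both diagonal and nilpotent.

In the second situation, after scaling, either $Df_\alpha=f_\beta$, or $Df_\beta=f_\alpha$ and $Df_\alpha=0$. The latter gives $\deg(f_\alpha+s^{-1}f_\beta)=\deg f_\beta$ for all $s\ne0$. Letting $s\to\infty$ we get $\deg f_\alpha\le\deg f_\beta$, which is excluded. The last claim follows by comparing weights.
\end{proof}

\subsection{Proof of (5)$\Rightarrow$(1) in Theorem \ref{thm:A}}
Suppose that $X$ has property (U) and that $\tau$ is not $\lambda$-skew. Applying the diagram automorphism if necessary, we find indices as in \eqref{eq:violation}. They are distinct, and
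\[
(i,j),\ (i,l),\ (k,l)\in N(\tau),\qquad(k,j)\notin N(\tau).
\]
Let $q$ be the last index with $\lambda_q=\lambda_k$. Then $m_q>0$ and $i,k\le q<j,l$.

The line through $\epsilon_i-\epsilon_l$ and $\epsilon_k-\epsilon_l$ contains no other root. The matrices $f_{il}+sf_{kl}$ have square zero, and their blocks at $q$ have pairwise different kernels. By Lemma \ref{lem:deg}, $\tp$ takes infinitely many values on them. Moreover $\deg f_{il}=\lambda_i-\lambda_l>\deg f_{kl}$. So Corollary \ref{cor:D} gives an operator $D$ with
\[
Df_{il}=f_{kl},\qquad Df_{kl}=0,\qquad Df_{ij}=0.
\]
Take $\xi=f_{ij}+f_{il}$, so that $\xi^2=0$ and $\exp(D)\xi=\xi+f_{kl}$. Since $\xi e_k=0$, adding $f_{kl}$ does not decrease the rank of any block. It raises the rank of the block at $q$ from $1$ to $2$. Therefore
\[
\deg(\exp(D)\xi)\ge\delta(\xi+f_{kl})>\delta(\xi)=\deg\xi,
\]
a contradiction. This completes the proof of Theorem \ref{thm:A}. \qed

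\section{The symplectic case}\label{sec:C}

Let $G=\Sp_{2n}$ and $p=2n$. We prove Theorem \ref{thm:C}.

\subsection{From $\Sp_{2n}$ to $\Sp_{4n-2}$}
As in \cite{CL}, we fold the construction of type $\tA$. Let $\tau$ be $\lambda$-skew, and apply Sections \ref{sec:skew} and \ref{sec:iso} to the pair $(\tau,\lambda)$ for $\SL_p$. The inversion set is stable under $(i,j)\mapsto(\bar j,\bar i)$. So $r_i\leftrightarrow c_{\bar i}$ is an order-reversing involution of $\Omega$, which commutes with $\ttau$ and changes the sign of $\tlambda$.

Define a symplectic form $\wt\omega$ on $\C^\Omega$ by $\wt\omega(r_i,c_j)=\omega(e_i,e_j)$, the spans of the $r$'s and of the $c$'s being Lagrangian. Then $\ttau$ and $\tlambda=\sum_{k\le n}m_k\wt\varpi_{\tilde k}$ are a Weyl group element and a dominant weight for $\Sp(\wt\omega)$, and $|\Omega|\le4n-2$. We have $\wt\omega(\wt\xi r_i,r_{i'})=\omega(\xi e_i,e_{i'})$ for $i,i'\in R$, and $\omega(\xi e_i,e_{i'})=0$ unless $i,i'\in R$. So $\xi\in\mathfrak{sp}(\omega)$ if and only if $\wt\xi\in\mathfrak{sp}(\wt\omega)$. The proof of Lemma \ref{lem:cartan} now applies unchanged.

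It remains to compare dimensions. Let $\cX^{\tC}\subseteq\cX$ be the flat family obtained in the same way from the symplectic Schubert variety. The set $K$ is stable under $k\mapsto p-k$, and
\[
\omega(\rho_k(t)e,\rho_{p-k}(t)e')=t^{-1}\omega(e,e').
\]
Hence $W_k\perp W_{p-k}$ holds on $\cX^{\tC}$. On $Z$ this condition is equivalent to $W'_k\perp W'_{p-k}$, because $A_k$ is orthogonal to $A_{p-k}\oplus H_{p-k}$, and vice versa. The condition $\wt W_k\perp\wt W_{p-k}$ reduces in the same way to $W'_k\perp W'_{p-k}$. The pairings that $\omega$ and $\wt\omega$ induce on $H_k\times H_{p-k}$ coincide, so the two conditions agree.

Thus $\cX^{\tC}_0$ is a closed subscheme of the intersection of $\wt X$ with the symplectic flag variety. By (S3), this intersection is the symplectic Schubert variety of $\ttau$. The points \eqref{eq:lower} with symplectic $\xi$ are dense in it and lie in $\cX^{\tC}_0$, so the two schemes are equal. Applying (S1) to $\bigotimes_{k\le n}\mathcal O_k(m_k)$ gives the equality of dimensions. This proves (1)$\Rightarrow$(2).

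\subsection{Reduction to four configurations}
Assume now that $\lambda_n>0$, so that no $\lambda_i$ vanishes. Put $t_i=\tau(i)-n-\frac12$, so that $t_{\bar i}=-t_i$. Write $ix$ for $\epsilon_i+\epsilon_x$. Then $ix\in N(\tau)$ if and only if $\lambda_i+\lambda_x>0$ and $t_i+t_x>0$. Call $(i,k,x,y)$ a \emph{violation} if
\[
\lambda_i>\lambda_k>\max(-\lambda_x,-\lambda_y),\qquad t_i>-t_x>t_k>-t_y.
\]
This is \eqref{eq:violation} with $j=\bar x$ and $l=\bar y$. It implies that $ix,iy,ky\in N(\tau)$ and $kx\notin N(\tau)$. Since $\tau$ is symmetric, (R) and (C) are equivalent. So $\tau$ is $\lambda$-skew exactly when there is no violation.

\begin{lemma}\label{lem:cases}
If $\tau$ is not $\lambda$-skew, one of the following occurs:
\begin{enumerate}
\item[(I)] a pair $i,k$ with $\lambda_i>\lambda_k>0$ and $t_i>-t_k>0$;
\item[(II)] a violation with $i,k,x,y$ distinct;
\item[(III)] a violation $(i,k,i,y)$ with $\lambda_k>0$ and $y\notin\{i,k\}$;
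\item[(IV)] a violation $(i,k,x,k)$ with $\lambda_k>0$ and $x\notin\{i,k\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a violation whose entries are not distinct. We always have $i\ne k$ and $x\ne y$.

Suppose that $\lambda_k<0$, and put $h=\bar k$. Then $\lambda_x,\lambda_y>\lambda_h>0$, so $x,y\notin\{h,k\}$. Hence $i\in\{x,y\}$ and $\lambda_i>\lambda_h$. If $t_h>-t_x$, then $(h,k,x,y)$ is of type (II). Otherwise $t_h<-t_x$, and $(i,h,x,i)$ is a violation with $\lambda_h>0$.

So we may assume that $\lambda_k>0$. If $x=k$, or if $y=i$ and $t_k<0$, then (I) holds. If $y=k$, or if $y=i$ and $t_k>0$, then $(i,k,x,k)$ is a violation with $t_x<0<t_k<t_i$, so (IV) holds. The remaining case is (III).
\end{proof}

\subsection{Proof of (5)$\Rightarrow$(1) in Theorem \ref{thm:C}}
Suppose that $X$ has property (U). We exclude the four configurations.

Identify $\xi\in\mathfrak{sp}_{2n}$ with the quadratic form $e\mapsto\omega(\xi e,e)$ in the coordinates $z_1,\dots,z_p$. We may take $f_{\epsilon_i+\epsilon_x}=z_iz_x$. A product of two $\omega$-orthogonal linear forms has square zero on $\C^p$. The block $\xi^{(h)}$ corresponds to the part of the Gram matrix with rows $\le h$ and columns $\le p-h$. In particular $\xi^{(h)}$ and $\xi^{(p-h)}$ are transposes of each other.

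For a violation, let $q$ be the last index with $\lambda_q=\lambda_k$. Then $m_{\min(q,p-q)}>0$, so Lemma \ref{lem:deg} applies to $\xi^{(q)}$. The rows of this block include $i,k$. Its columns include $x,y$, and also $i,k$ if $\lambda_k>0$.

\emph{Cases} (II) \emph{and} (III). Here $y\notin\{i,k,\bar i,\bar k\}$, so the line through $iy$ and $ky$ contains no other root. The form $(z_i+sz_k)z_y$ has square zero, and the kernel of its block at $q$ meets $\langle e_i,e_k\rangle$ in $\C(se_i-e_k)$. Also $\deg z_iz_y=\lambda_i+\lambda_y>\deg z_kz_y$. Corollary \ref{cor:D} gives $D$ with $D(z_iz_y)=z_kz_y$ and $D(z_kz_y)=D(z_iz_x)=0$. Put
\[
\xi=z_i(z_x+z_y),\qquad\xi_s=\exp(sD)\xi=\xi+sz_kz_y.
\]

\emph{Case} (IV). Here $\fc=\langle z_i^2,z_iz_k,z_k^2\rangle\subseteq\fa$, and all its elements have square zero. By Lemma \ref{lem:deg}, $\tp$ separates the forms $(z_i+sz_k)^2$. By the same lemma, $\deg$ equals $\lambda_k$ on $\C^*z_k^2$, equals $\lambda_i$ on the other squares, and equals $\lambda_i+\lambda_k$ on the forms of rank two. For the operator $D$ of Corollary \ref{cor:D}, the unipotent group $\exp(\C D)$ therefore preserves the conic of squares in $\PP(\fc)$ and fixes $[z_k^2]$. So after scaling, $D|_\fc=z_k\,\partial/\partial z_i$. Then $D(z_iz_x)=0$ because $kx\notin N(\tau)$. Put
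\[
\xi=z_i(z_i+z_x),\qquad\xi_s=\exp(sD)\xi=(z_i+sz_k)^2+z_iz_x.
\]

In these three cases $\xi^2=0$, and for general $s$ no block of $\xi_s$ has smaller rank than the corresponding block of $\xi$. We claim that the rank at $q$ is strictly larger.

In case (II), $\xi_s^{(q)}$ is a direct sum of two matrices. The first has rows $i,k$ and columns $x,y$, and its rank rises from $1$ to $2$. The second has rows among $x,y$ and columns among $i,k$, and its rank does not drop for general $s$.

In cases (III) and (IV), $\xi_s$ is a non-degenerate form in three variables for $s\ne0$, and all three index columns of $\xi_s^{(q)}$. So the rank of $\xi_s^{(q)}$ is the number of these variables that index rows. One of them is $z_k$, which does not occur in $\xi$. The claim follows.

We conclude that $\deg\xi_s\ge\delta(\xi_s)>\delta(\xi)=\deg\xi$, a contradiction.

\emph{Case} (I). Here $i<k\le n$, and $ii,ik\in N(\tau)$ while $kk\notin N(\tau)$. Let $S\subseteq T\times\C^*$ be the identity component of the group fixing $z_i^2$ and $z_iz_k$. Then $\fa^S=\fc=\langle z_i^2,z_iz_k\rangle$. By Proposition \ref{prop:U}(a) and (b), $\cU^S$ preserves $\fc$ and has finitely many orbits on the normalisation $\Sigma$ of the closure of $\fc$.

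Let $\xi=uz_i^2+wz_iz_k$. It maps $E_n$ into $\langle e_j\mid j>n\rangle$, so $\exp(\xi)e_{[h]}=\exp(\xi^{(h)})e_{[h]}$ for $h\le n$. Thus the same monomials in $u,w$ occur in $\exp(\xi)v_\lambda$ and in \eqref{eq:pi}, and hence also in $\exp(\xi)v^a$. Up to scalars, the non-zero minors of $\xi^{(h)}$ are $1$ for $h<i$; $1,u,w$ for $i\le h<k$; and $1,u,w,w^2$ for $k\le h\le n$. Different monomials have coefficients of different weights. So $\Sigma$ is the toric surface of the polygon with vertices
\[
(0,0),\quad(\lambda_i,0),\quad(\lambda_i-\lambda_k,2\lambda_k),\quad(0,\lambda_i+\lambda_k).
\]
The complement of $\fc$ in $\Sigma$ consists of two projective lines, which meet at the third vertex. The first of them also contains the second vertex. This is the only singular point of $\Sigma$: its primitive edge vectors $(-1,0)$ and $(-1,2)$ span a sublattice of index $2$. So $\cU^S$ preserves this line and fixes two points on it. Being unipotent, it fixes the line pointwise, which contradicts the finiteness of orbits. \qed

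\section{The other types}\label{sec:other}

We prove Theorem \ref{thm:other}. The Dynkin diagram of $G$ contains a subdiagram of type $\mathsf D_4$, $\mathsf B_3$ or $\mathsf G_2$. Let $\g'$ be the corresponding subalgebra, $\theta$ its highest root, and $\g'=\g_{-2}\oplus\dots\oplus\g_2$ the grading by $\theta^\vee$. The space $\fc=\g_{-1}$ is a weight space of $\fa$ for the torus $S_0$ generated by $\theta^\vee$ and the connected centre of the Levi subgroup of $\g'$. A monomial in $\n^-$ whose weight lies in the root lattice of $\g'$ involves only elements of $\g'$. So $\deg$ and $\tp$ on $\fc$ can be computed in the $\g'$-module $V=U(\g')v_\lambda$ with its own PBW filtration. From now on all weights refer to $\g'$.

Number the simple roots $\alpha_0,\dots,\alpha_r$ so that $\theta=\varpi_0$. Then $r=3,2,1$ respectively, and $\theta^\vee=2\alpha_0^\vee+\alpha_1^\vee+\dots+\alpha_r^\vee$. Put $m=m_0+\dots+m_r$. As a module over $\mathfrak l=[\g_0,\g_0]\simeq\mathfrak{sl}_2^{\,r}$, the space $\fc$ is
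\[
\C^2\otimes\C^2\otimes\C^2,\qquad\C^2\otimes S^2\C^2,\qquad S^3\C^2
\]
respectively, of dimension $2r+2$. Let $G_0$ be the connected group of $\g_0$, and let $\cL=G_0[f_{\alpha_0}]\simeq(\PP^1)^r$ be the closed orbit in $\PP(\fc)$. Write $\deg_i$ for the degree function of $V^a(\varpi_i)$. Section \ref{subsec:cartan} gives a map $V^a\to\bigotimes V^a(\varpi_i)^{\otimes m_i}$, whence
\begin{equation}\label{eq:degsum}
\deg\xi\ge\sum_{i=0}^rm_i\deg_i\xi .
\end{equation}

\emph{Step 1: a quadratic map.} For $\xi\in\fc$, the element $\xi^2v^a\in V^a(\varpi_0)$ is the class
\[
Q(\xi)=(\operatorname{ad}\xi)^2e_\theta\in\g_0/\C\theta^\vee\simeq\mathfrak l.
\]
The long roots $\alpha_0$ and $\theta-\alpha_0$ generate a subalgebra $\mathfrak{sl}_3$. Put $\xi_0=f_{\alpha_0}+f_{\theta-\alpha_0}$. A computation in $\mathfrak{sl}_3$ shows that $Q(\xi_0)$ is a non-zero multiple of the class of $\alpha_0^\vee$, which is regular semisimple in $\mathfrak l$.

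So the $G_0$-orbit of $[Q(\xi_0)]$ in $\PP(\mathfrak l)$ has dimension $2r$. The fibres of $G_0\xi_0$ over it contain two-dimensional torus orbits, so $G_0\xi_0$ is dense in $\fc$. The simple factors of $\mathfrak l$ are pairwise non-isomorphic $\mathfrak l$-modules, and $Q$ has a non-zero component in each. Hence the $3r$ coordinates of $Q$ are linearly independent. They vanish on $\cL$, whose ideal is generated by $3r$ quadrics in each of the three cases. Therefore $\cL=\{Q=0\}$.

\emph{Step 2: the set $\tp(\fc\setminus0)$ has dimension at least $2r$.} For $i\ge1$, the module $V(\varpi_i)$ is orthogonal of dimension $7$ or $8$. The highest weight orbit is the quadric, and $\theta^\vee$ has eigenvalues $0,\pm1$. If $v$ is a highest weight vector, the first PBW filtration step is $v^\perp$, so $\fc v$ is the zero eigenspace. The form is non-degenerate on this space. For general $\xi$ we get $(\xi^2v,v)=-(\xi v,\xi v)\ne0$, so $\deg_i\xi\ge2$. The same holds for $i=0$ by Step 1.

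For an upper bound, put $\mathfrak u=\g_{-1}\oplus\g_{-2}$ and $V^0=U(\mathfrak l)v_\lambda$. Then $V^0$ lies in PBW degree at most $m-m_0$. Each weight vector of $V^0$ is a highest weight vector for the above $\mathfrak{sl}_3$, with value $m+m_0$ on $\theta^\vee$. The PBW filtration of the $\mathfrak{sl}_3$-module it generates stops in degree $m+m_0$, because the map $\pi$ of Section \ref{sec:iso} is injective for $w_0$ (see also \cite{FFL}). Hence $\xi_0^dV^0\subseteq U(\mathfrak u)_{\le m+m_0}V^0$ for all $d$. As $G_0$ preserves $\mathfrak u$ and $V^0$, the same holds for every $\xi\in G_0\xi_0$. So $\xi^dv_\lambda$ has PBW degree at most $2m$, and $\deg\xi\le2m$.

Consequently, for general $\xi$, equality holds in \eqref{eq:degsum} and all $\deg_i\xi$ equal $2$. Then $\xi^{2m}v^a$ maps to a non-zero multiple of $\bigotimes(\xi^2v^a_{\varpi_i})^{\otimes m_i}$. Since $m_0>0$, the point $[Q(\xi)]$ is a rational function of $\tp(\xi)$. The claim follows from Step 1.

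\emph{Step 3: conclusion.} If $[\xi]\in\cL$, then $\xi^2$ kills the highest weight vector of each $V(\varpi_i)$. For $i=0$ this follows from $\langle\theta,\alpha_0^\vee\rangle=1$, and for $i\ge1$ it holds because $\xi$ is conjugate to $f_\theta$. So $\deg\xi\le m$.

The open subset of $\PP(\fc)$ where $\xi v_{\varpi_i}\ne0$ for all $i$ meets $\cL$, since $\cL$ is irreducible and spans $\PP(\fc)$. At the points of this subset outside $\cL$, Step 1 and \eqref{eq:degsum} give $\deg\xi\ge m+m_0>m$. Hence $\cL$ is an irreducible component of $\{\deg\le m\}\subseteq\PP(\fc)$.

Suppose that $\mathcal F^a(\lambda)$ has property (U), and let $S=S_0\times\C^*$. The connected group $\cU^S$ preserves $\deg$, and therefore $\cL$. Its image in $\mathsf{PGL}(\fc)$ embeds as a unipotent subgroup of $\operatorname{Aut}^0(\cL)=\mathsf{PGL}_2^r$, so it has dimension at most $r$. By Proposition \ref{prop:U}(c), $\tp(\fc\setminus0)$ has dimension at most $r$. This contradicts Step 2. \qed

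\section{Consequences and examples}\label{sec:cons}

\begin{corollary}
For $G=\SL_{n+1}$ or $\Sp_{2n}$ and any $\tau\in W$, the following are equivalent:
\begin{enumerate}
\item $X^a_\tau(\lambda)$ is a Schubert variety for every dominant $\lambda$;
\item $X^a_\tau(\lambda)$ is a Schubert variety for one regular $\lambda$;
\item the permutation $\tau$ avoids $2431$, $4213$ and $4231$.
\end{enumerate}
In particular, a triangular permutation satisfies these conditions if and only if it is rectangular.
\end{corollary}

\begin{proof}
Condition (3) implies that $\tau$ is $\lambda$-skew for all $\lambda$, and is equivalent to this for regular $\lambda$. Apply Theorems \ref{thm:A} and \ref{thm:C}.
\end{proof}

\begin{corollary}
Let $G=\SL_{n+1}$ or $\Sp_{2n}$, and let $\tau$ be $\lambda$-skew. Then $X^a_\tau(\lambda)$ is a flat degeneration of $X^-_\tau(\lambda)$. It is projectively normal and Cohen--Macaulay, has rational singularities, and depends only on $\tau$ and $W_\lambda$. The natural map $V^{-,a}_\tau(\lambda)\to V^a(\lambda)$ is injective.
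\end{corollary}

\begin{proof}
The degeneration was constructed in Proposition \ref{prop:flat} and Section \ref{sec:C}, and the construction depends only on $\tau$ and $W_\lambda$. Schubert varieties have the stated geometric properties \cite[Chapter 3]{BK}. Finally, $\pi$ is injective and factors through $V^a(\lambda)$.
\end{proof}

The last statement is false for arbitrary $\tau$ by \cite{Mak}, although it is asserted in the 2018 preprint version of \cite[Proposition 2.1]{CFF}. We have not used that assertion.

\begin{example}
The element $\tau=25143$ is not triangular and $\n^-_\tau$ is not abelian, but $\tau$ avoids the three patterns. For regular $\lambda$ we find $\Omega=(r_1,r_2,c_3,c_4,r_4,c_5)$, and
\[
\ttau=251364,\qquad\tlambda=(\lambda_1,\lambda_2,\lambda_3,\lambda_4,\lambda_4,\lambda_5).
\]
For $\tau=s_1s_3s_2=2413$, where the construction of \cite{CFF} breaks down, we get $\ttau=\tau$. The element $4231$ gives a Schubert variety for $\lambda=\varpi_1+\varpi_3$, but not for $\lambda=\varpi_1+\varpi_2+\varpi_3$.
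\end{example}

\begin{example}\label{ex:scroll}
The hypothesis $\lambda_n>0$ in Theorem \ref{thm:C} is needed. Let $G=\Sp_6$, $\lambda=\varpi_2$ and $\tau=s_1s_2s_3s_2=263415$. The positions $2,3,5,6$ show that $\tau$ is not $\lambda$-skew. Here $N(\tau)=\{\epsilon_2\pm\epsilon_3,\,2\epsilon_2,\,\epsilon_1+\epsilon_2\}$, and in suitable coordinates
\[
\xi^{(2)}=\begin{pmatrix}0&u&0&0\\u&x&y&z\end{pmatrix}.
\]
Its minors span $\langle x,\ y,uy,\ z,uz,\ 1,u,u^2\rangle$. Since $\dim V^-_\tau(\varpi_2)=8$, the map $\pi$ is injective. So $X^a_\tau(\varpi_2)$ is the rational normal scroll of type $(0,1,1,2)$ in $\PP^7$.

This scroll is the Schubert variety of $s_0s_3s_2s_1$ and $\varpi_1$ for the affine algebra $\widehat{\mathfrak{sl}}_4$. Indeed, the Schubert variety of $s_3s_2s_1$ is $\PP^3$. Its four weight vectors are killed by $e_{\alpha_0}$ and have weights $0,1,1,2$ under $\alpha_0^\vee$. Sweeping out $\PP^3$ by $\exp(uf_{\alpha_0})$ gives the scroll.
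\end{example}

\end{document}
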